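# Path connectedness of hyperbolic ergodic measures by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorodetski and Pesin proved that the hyperbolic ergodic measures of a given index on an isolated homoclinic class form a path connected space, provided that all hyperbolic periodic points of that index in the class are homoclinically related. We give a short proof that uses no Markov partitions, no Markov measures, and neither Sigmund's connectedness theorem nor the Poulsen simplex. The paths come from tossing a biased coin to choose between two periodic pseudo-orbits with a common point.

## 1. The theorem and its known proofs

Let $f$ be a $C^{1+\alpha}$ diffeomorphism of a compact manifold $M$. Let $p$ be a hyperbolic periodic point of index $s$, where *index* means stable dimension. Write $O(x)$ for the full orbit of $x$.

Hyperbolic periodic points $a,b$ are *homoclinically related*, written $a\sim b$, if $W^u(O(a))$ and $W^s(O(b))$ have a transverse intersection, and vice versa. This is an equivalence relation. The *homoclinic class* $H$ of $p$ is the closure of $\{q:q\sim p\}$. We assume throughout the two hypotheses of [GP]:

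* **(H1)** Every hyperbolic periodic point $q\in H$ of index $s$ satisfies $q\sim p$.
* **(H2)** There is an open set $U\supset H$ with $H=\bigcap_{n\in\mathbb Z}f^n(U)$.

Let $\mathcal M$ be the compact space of Borel probability measures on $M$, with the weak\* topology, and write $\mu(\psi)=\int\psi\,d\mu$. We use the metric $D(\mu,\nu)=\sum_k2^{-k}|\mu(\psi_k)-\nu(\psi_k)|$, where $(\psi_k)$ is dense in the unit ball of $C(M)$. Its balls are convex.

Let $\mathcal M_p$ be the set of invariant probability measures on $H$ that have, almost everywhere, $s$ negative and $\dim M-s$ positive Lyapunov exponents. Let $\mathcal M_p^e$ be the set of ergodic ones. The invariant probability measure on a periodic orbit $O(q)$ is denoted by $\mu_q$.

**Theorem A.** *Let $W\subset\mathcal M$ be open and convex. Any two measures $\mu^-,\mu^+\in W\cap\overline{\mathcal M_p^e}$ are joined by a path that, apart from its endpoints, lies in $W\cap\mathcal M_p^e$. In particular, $\mathcal M_p^e$ and its closure are path connected and locally path connected.*

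The case $W=\mathcal M$ gives the main theorem of Gorodetski and Pesin [GP, Theorem 1.1] and their result on the closure [GP, Theorem 1.2].

### Previous proofs

Sigmund [Si] proved that the ergodic measures of a transitive subshift of finite type, and hence of a basic set, form a path connected space. He approximates periodic measures by Markov measures and joins Markov measures by paths. Alternatively, one can show that the invariant measures form the Poulsen simplex and apply the structure theory of Lindenstrauss, Olsen and Sternfeld [LOS]; see also [GK].

Gorodetski and Pesin approximate a hyperbolic measure by periodic ones and place consecutive periodic orbits in a horseshoe. They then appeal to the *proof* of Sigmund's theorem for connecting paths of small diameter.

The shortest later versions that I know, [DGMR, Proposition 5.1] and [STW, Proposition 3.2], keep this scheme. In [STW] the horseshoe is chosen so that its orbits spend most of their time near the two periodic orbits, and Sigmund's theorem is quoted to supply the path. In all these proofs, the actual construction of paths is delegated to the uniformly hyperbolic case of the theorem.

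### What is new

We replace that case by a single formula (Lemma 1). The key observation is that two periodic pseudo-orbits *with a common point* can be concatenated in any order. Bernoulli measures therefore give a path of ergodic measures whose endpoints are *exactly* the two periodic measures that shadow them.

Two homoclinically related periodic orbits are disjoint, but each meets one pseudo-orbit that runs around their heteroclinic cycle. So two Bernoulli paths join their measures. There is no horseshoe to code and no approximation at the endpoints. Compactness controls the location of the paths, so no estimate is needed. Sigmund's theorem for basic sets becomes a special case of the result and is no longer an input.

The outer steps, periodic approximation and concatenation of countably many paths, are those of [Si] and [GP], and we prove them below. Shadowing freely concatenated orbit segments is a classical device, used for example in Katok's construction of horseshoes. The idea of staying near a heteroclinic cycle appears in [ABC] and [STW].

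Section 3 contains the whole proof of Theorem A. Section 4 is a supplement, which derives the remaining theorem of [GP], entropy density, from the same formula.

## 2. Three standard facts

Hyperbolic sets are understood to be compact and invariant, but not necessarily locally maximal. We write $K_\varepsilon$ for the closed $\varepsilon$-neighbourhood of a set $K$.

**(S) Shadowing** [KH, §6.4 and §18.1]. Let $K$ be a hyperbolic set of index $s$. For every sufficiently small $\varepsilon>0$, the set $\bigcap_{n\in\mathbb Z}f^n(K_\varepsilon)$ is hyperbolic of index $s$, and there is $\delta>0$ with the following property. For every sequence $(x_j)_{j\in\mathbb Z}$ in $K$ with $d(fx_j,x_{j+1})<\delta$ for all $j$, exactly one point $z\in M$ satisfies $d(f^jz,x_j)\le\varepsilon$ for all $j$.

Such a sequence is a *$\delta$-pseudo-orbit*, and $z$ *shadows* it.

**(T) Transverse connections.** Let $a\sim p$ and $b\sim p$ have distinct orbits, and let $x$ be a transverse intersection point of $W^u(O(a))$ and $W^s(O(b))$. Then $O(a)\cup O(x)\cup O(b)$ is a hyperbolic set of index $s$ contained in $H$. Also, a finite union of hyperbolic sets of index $s$ is hyperbolic of index $s$.

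This is the usual consequence of the inclination lemma and the Birkhoff–Smale theorem [KH, Chapter 6]. The splitting along $O(x)$ is given by the tangent spaces of the two invariant manifolds. The point $x$ is a limit of transverse homoclinic points of $O(p)$, and these lie in $H$.

**(K) Katok's closing lemma** [Ka, §3], [BP, Theorem 15.1.2]. Let $\mu$ be an ergodic hyperbolic measure with $s$ negative exponents. There is a set $P$ with $\mu(P)>0$ such that every $\varepsilon>0$ admits $\delta>0$ with the following property. If $n\ge1$, $x,f^nx\in P$ and $d(x,f^nx)<\delta$, then some hyperbolic periodic point $q=f^nq$ of index $s$ satisfies $d(f^jq,f^jx)\le\varepsilon$ for $0\le j<n$.

## 3. Proof of Theorem A

Let $K,\varepsilon,\delta$ be as in (S). A *loop* is a finite sequence $A=(x_0,\dots,x_{N-1})$ in $K$ whose periodic repetition is a $\delta$-pseudo-orbit. By uniqueness, the point that shadows this repetition is periodic. Let $\mu_A$ be its periodic measure.

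Rotating $A$ cyclically, or repeating it several times, does not change $\mu_A$. A periodic orbit $O(a)\subset K$ is a loop that shadows itself, so its measure is $\mu_a$.

**Lemma 1 (coin tossing).** *If two loops $A_0,A_1$ have a common point, then $\mu_{A_0}$ and $\mu_{A_1}$ are joined by a path of ergodic measures supported in $K_\varepsilon$.*

*Proof.* Rotate and repeat the loops so that both start at the common point and have the same length $N$. For every $\omega\in\{0,1\}^{\mathbb Z}$, the concatenation $\cdots A_{\omega_{-1}}A_{\omega_0}A_{\omega_1}\cdots$, with $A_{\omega_0}$ starting at time $0$, is then a $\delta$-pseudo-orbit. Let $\pi(\omega)$ be the point that shadows it.

Uniqueness gives $\pi\circ\sigma=f^N\circ\pi$, where $\sigma$ is the shift. It also gives continuity of $\pi$: if $\omega^k\to\omega$, every limit point of $\pi(\omega^k)$ shadows the pseudo-orbit of $\omega$, and so equals $\pi(\omega)$.

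For $t\in[0,1]$, let $\beta_t$ be the Bernoulli measure with weights $(1-t,t)$, and put
$$
\nu_t=\frac1N\sum_{j=0}^{N-1}f^j_*\pi_*\beta_t. \tag{1}
$$
This measure is $f$-invariant and supported in $K_\varepsilon$. It is ergodic: if a Borel set $B$ is $f$-invariant, then $\pi^{-1}B$ is $\sigma$-invariant, so $\nu_t(B)=\beta_t(\pi^{-1}B)\in\{0,1\}$.

The $\beta_t$-measure of each cylinder is a polynomial in $t$. Hence $\beta_t$, and therefore $\nu_t$, depends continuously on $t$. Finally, $\beta_0$ and $\beta_1$ are the point masses at the two constant sequences, so $\nu_0=\mu_{A_0}$ and $\nu_1=\mu_{A_1}$. ∎

**Lemma 2.** *Let $a\sim p$ and $b\sim p$, and let $V\subset\mathcal M$ be an open convex set containing $\mu_a$ and $\mu_b$. Then $\mu_a$ and $\mu_b$ are joined by a path in $V\cap\mathcal M_p^e$.*

*Proof.* We may assume $O(a)\ne O(b)$. Choose transverse intersection points $x\in W^u(O(a))\cap W^s(O(b))$ and $y\in W^u(O(b))\cap W^s(O(a))$. By (T), the cycle
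$$K=O(a)\cup O(x)\cup O(b)\cup O(y)$$
is a hyperbolic set of index $s$ contained in $H$.

*For small $\varepsilon$, every ergodic measure supported in $K_\varepsilon$ lies in $V\cap\mathcal M_p^e$.* Indeed, its support is contained in $\bigcap_nf^n(K_\varepsilon)$. This set is hyperbolic of index $s$ by (S) and contained in $H$ by (H2), so the measure lies in $\mathcal M_p^e$. If such measures existed outside $V$ for arbitrarily small $\varepsilon$, a limit of them would be an invariant measure on $K$ outside $V$. But an invariant probability measure gives no mass to the infinite orbits $O(x)$ and $O(y)$. The limit is thus a convex combination of $\mu_a$ and $\mu_b$, which lies in $V$, a contradiction.

Fix such an $\varepsilon$ and take $\delta$ from (S). Choose $i,j,k,l\ge1$ so that $f^{-i}x$, $f^jx$, $f^{-k}y$, $f^ly$ are at distance less than $\delta$ from $fa$, $b$, $fb$, $a$, respectively. Then
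$$C=(a,\ f^{-i}x,\dots,f^{j-1}x,\ b,\ f^{-k}y,\dots,f^{l-1}y)$$
is a loop that meets both $O(a)$ and $O(b)$. Lemma 1 joins $\mu_a$ to $\mu_C$, and $\mu_C$ to $\mu_b$. ∎

**Lemma 3.** *The measures $\mu_q$ with $q\sim p$ are dense in $\mathcal M_p^e$.*

*Proof.* Let $\mu\in\mathcal M_p^e$. Take $\varepsilon>0$ with $H_\varepsilon\subset U$, and take $P,\delta$ from (K). Choose a set $B\subset P\cap H$ of positive measure and diameter less than $\delta$. By the theorems of Birkhoff and Poincaré, some $x\in B$ satisfies $\frac1n\sum_{j<n}\delta_{f^jx}\to\mu$ and returns to $B$ at arbitrarily large times $n$.

For such an $n$, the point $q$ given by (K) has its orbit in $H_\varepsilon\subset U$. Thus $q\in H$ by (H2), and $q\sim p$ by (H1). Since $d(f^jq,f^jx)\le\varepsilon$ for $0\le j<n$, the measure $\mu_q=\frac1n\sum_{j<n}\delta_{f^jq}$ is as close to $\mu$ as we wish if we take first $\varepsilon$ small and then $n$ large. ∎

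*Proof of Theorem A.* By Lemma 3 there are points $q_k\sim p$, $k\in\mathbb Z$, whose measures $\mu_k=\mu_{q_k}$ lie in $W$ and tend to $\mu^\pm$ as $k\to\pm\infty$. Put
$$r_k=D(\mu_k,\mu_{k+1})+2^{-|k|},\qquad V_k=\{\nu\in W: D(\nu,\mu_k)<r_k\}.$$
The set $V_k$ is open and convex, and contains $\mu_k$ and $\mu_{k+1}$. Lemma 2 gives a path $\gamma:[k,k+1]\to V_k\cap\mathcal M_p^e$ from $\mu_k$ to $\mu_{k+1}$.

Together these paths form a continuous map $\gamma:\mathbb R\to W\cap\mathcal M_p^e$. Since $r_k\to0$ as $|k|\to\infty$, we have $\gamma(t)\to\mu^\pm$ as $t\to\pm\infty$. So $\gamma$ extends to the required path on $[-\infty,+\infty]$. ∎

## 4. Supplement: entropy density

For completeness we also prove [GP, Theorem 1.5]. We use (1) with a fair die in place of the coin. The counting argument is the standard one, as in [EKW].

**Theorem B.** *For every $\mu\in\mathcal M_p$ there are $\nu_n\in\mathcal M_p^e$ with $\nu_n\to\mu$ and $h_{\nu_n}\to h_\mu$.*

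As in [GP], we need Katok's horseshoe theorem, which we use in the following form [ACW, Theorem 3.3].

> Let $\tau$ be an ergodic hyperbolic measure with $s$ negative exponents and positive entropy. Let $\eta>0$ and let $V$ be a neighbourhood of $\tau$. Then the $\eta$-neighbourhood of $\operatorname{supp}\tau$ contains a transitive, locally maximal hyperbolic set of index $s$ whose topological entropy exceeds $h_\tau-\eta$ and whose invariant measures all lie in $V$.

*Proof of Theorem B.* Fix $\eta>0$ and a continuous map $\varphi:M\to\mathbb R^r$. It suffices to find $\nu\in\mathcal M_p^e$ with $|\nu(\varphi)-\mu(\varphi)|<4\eta$ and $|h_\nu-h_\mu|<3\eta$.

*The hyperbolic set.* Almost every ergodic component of $\mu$ lies in $\mathcal M_p^e$. By the ergodic decomposition of $\mu$ and of its finite entropy, there are $\tau_1,\dots,\tau_m\in\mathcal M_p^e$, with repetitions allowed, such that
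$$\Big|\frac1m\sum_i\tau_i(\varphi)-\mu(\varphi)\Big|<\eta,\qquad \frac1m\sum_ih_{\tau_i}>h_\mu-\eta.$$

For each $i$, choose a transitive hyperbolic set $\Lambda_i\subset H$ of index $s$, containing a periodic point $a_i$, such that $h_{\rm top}(f|\Lambda_i)>h_{\tau_i}-\eta$ and $|\lambda(\varphi)-\tau_i(\varphi)|<\eta$ for all invariant probability measures $\lambda$ on $\Lambda_i$. If $h_{\tau_i}>0$, use Katok's theorem and (H2). Otherwise take a periodic orbit from Lemma 3.

There is then $\rho>0$ such that the following hold for all $i$ and all large $n$:

1. $\Lambda_i$ contains an $(n,\rho)$-separated set $E_i$ with $\#E_i\ge e^{n(h_{\tau_i}-\eta)}$.
2. The average of $\varphi$ over any orbit segment of length $n$ in $\Lambda_i$ is within $\eta$ of $\tau_i(\varphi)$.

The first holds because topological entropy can be computed with a lower limit in $n$. The second holds because limits of empirical measures are invariant.

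By (H1), each $a_i\sim p$. Form $K$ by adding to $\bigcup_i\Lambda_i$ a transverse heteroclinic orbit from $O(a_i)$ to $O(a_j)$ whenever these orbits differ. By (T), $K$ is a hyperbolic set of index $s$ contained in $H$. Take $\varepsilon,\delta$ as in (S), with $\varepsilon$ so small that $2\varepsilon<\rho$, that $K_\varepsilon\subset U$, and that $|\varphi(u)-\varphi(v)|<\eta$ whenever $d(u,v)\le\varepsilon$.

*The loops.* By transitivity of the $\Lambda_i$, any two points of $\bigcup_i\Lambda_i$ are joined by a finite $\delta$-pseudo-orbit in $K$, which we call a connection. By compactness there is $L$, independent of $n$, such that connections with between $1$ and $L$ steps suffice.

For each $(z_1,\dots,z_m)\in\prod_iE_i$, form a loop that starts at $a_1$, follows each $z_i$ in turn for $n$ steps, and returns to $a_1$. This uses $m+1$ connections. Some $k_0\ge L^{-(m+1)}\prod_i\#E_i$ of these loops have the same list of connection lengths. They have a common length $N=mn+O(1)$, and any two are at least $\rho$ apart at some position. Keep $k=\min\{k_0,\lfloor e^{Nh_\mu}\rfloor\}$ of them. For large $n$, property 1 gives
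$$h_\mu-3\eta<\frac{\log k}{N}\le h_\mu.$$

*The measure.* Define $\pi$ as in Lemma 1, using these $k$ loops. Define $\nu$ by (1), using the uniform Bernoulli measure on $k$ symbols. As before, $\nu$ is ergodic and supported in $K_\varepsilon$, so $\nu\in\mathcal M_p^e$.

Since $2\varepsilon<\rho$, the map $\pi$ is injective. Each of the $N$ measures averaged in (1) therefore has entropy $\log k$ under $f^N$. Entropy is affine, so $h_\nu=\frac1N\log k$.

Finally, $\nu(\varphi)$ is within $\eta$ of the mean of $\varphi$ over the $k$ loops. By property 2, that mean is within $2\eta+O(1/n)$ of $\mu(\varphi)$. Hence $|\nu(\varphi)-\mu(\varphi)|<4\eta$ for large $n$. ∎
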